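# Standard Models on the Quintic Quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Both free quotients of the quintic are shown to carry a supersymmetric standard model of the $E_8\times E_8$ heterotic string, without five-branes. On the $\mathbb Z_5\times\mathbb Z_5$ quotient, a rank four monad gives the MSSM with right-handed neutrinos and gauged $B-L$. It has one Higgs pair, no exotics, and Yukawa matrices of rank three in all four sectors. On the $\mathbb Z_5$ quotient, a rank five monad with torsion determinant gives exactly the gauge group and charged spectrum of the MSSM.

## 1 Introduction

The quintic is the most familiar Calabi-Yau threefold, but it has been a poor source of particle physics. Braun [1] found a three-generation monad on its $\mathbb Z_5\times\mathbb Z_5$ quotient. The gauge group is $SU(5)$, which the available Wilson lines cannot break to the standard model. Anderson, Gray, He and Lukas [2] then ruled out all positive two-term monads on favourable complete intersections, including the quintic. The failure of $\mathbb Z_5$ to break $SU(5)$ is also recorded in [3].

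In this paper we use three-term monads to construct two standard models on the quintic quotients.

* **Model I.** Let $Q=\{F=0\}$ be a smooth quintic with the free $\mathbb Z_5\times\mathbb Z_5$ action and $F(0,1,1,1,1)\neq0$, for example the Fermat quintic. The quotient carries a stable $SU(4)$ bundle and Wilson lines with gauge group $SU(3)\times SU(2)\times U(1)_Y\times U(1)_{B-L}$. The charged spectrum is three families, including right-handed neutrinos, and one Higgs pair. The up, down, charged lepton and neutrino Yukawa matrices all have rank three. The anomaly cancels with no five-branes and a trivial hidden bundle.
* **Model II.** Let $Q$ be any smooth quintic with the free $\mathbb Z_5$ action. The quotient carries a stable $U(5)$ bundle with flat determinant and gauge group $SU(3)\times SU(2)\times U(1)_Y$. The charged spectrum is exactly that of the MSSM. A stable hidden $SU(3)$ bundle cancels the anomaly, with no five-branes.

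Standard model spectra are known on other manifolds. The Schoen model of [4] has a rank three up-type Yukawa matrix [5], while the $B-L$ model of [6] has a texture that leaves one family light [7]. Further $B-L$ models appear in [2, 8]. The MSSM spectrum was obtained with $h^{1,1}=1$ and no five-branes in [9], and line bundle models can fit the fermion masses using singlet expectation values [3, 10]. We know of no earlier standard model on a quotient of the quintic, and of no earlier smooth model that combines all the properties of Model I.

As usual, a vacuum here means a stable bundle satisfying the topological anomaly condition. We do not stabilize moduli or break $B-L$, and we determine only the ranks of the Yukawa matrices. In Model II the tree-level up-type Yukawa matrix vanishes.

## 2 The Quintic Quotients

Let $\zeta=e^{2\pi i/5}$, take indices modulo 5, and set
$$\sigma(z_i)=z_{i+1},\qquad \tau(z_i)=\zeta^iz_i .$$
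These commute up to $\zeta$, so they generate an action of $G=\mathbb Z_5\times\mathbb Z_5$ on $\mathbb P^4$. A vector has *weight* $w$ if $\tau$ multiplies it by $\zeta^w$. The two quotients are
$$X=Q/G,\qquad X_5=Q/\langle\tau\rangle,$$
where $F$ is invariant and the action is free. In particular, $Q$ misses the coordinate points $e_0,\dots,e_4$. The holomorphic three-form is invariant. Because the action is free, the index of an equivariant bundle is divided equally among the characters.

The group $H^4(\,\cdot\,,\mathbb Z)=H_2(\,\cdot\,,\mathbb Z)$ is torsion-free on both quotients; see [15] for $X$. Indeed, for a quotient by $\Gamma$ it is an extension of $H_2(\Gamma)$ by $H_2(Q)=\mathbb Z$. For $\Gamma=\mathbb Z_5$ we have $H_2(\Gamma)=0$. For $\Gamma=G$ we have $H_2(\Gamma)=\mathbb Z_5$, and a splitting would make $\mathcal O(1)$ descend to $X$. That is impossible because the lifts of $\sigma$ and $\tau$ to $\mathcal O(1)$ do not commute [1].

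## 3 Monadology

### 3.1 Overview

Each of our bundles is the cohomology $V$ of a complex $A\to B\to C$ of sums of line bundles. With $\bar B=B/A$, it is the kernel of a map $f:\bar B\to C$.

Denote the generators of $C$ by $y_j$. Then $f$ is a list of polynomials in $R=\mathbb C[z,y]$ that are linear in $y$. Let $I$ be the ideal they generate. We write $M_{k,l}$ for the part of $R/I$ of degree $k$ in $z$ and $l$ in $y$. The map $f$ is onto at $z$ exactly when the polynomials have no common zero $(z,y)$ with $y\ne0$. Where it is onto, there are resolutions
$$0\to\wedge^kV\to\wedge^k\bar B\to\wedge^{k-1}\bar B\otimes C\to\cdots\to \mathrm{Sym}^kC\to0. \tag{1}$$
They are compatible with products, so cup products can be computed by multiplying polynomials [11].

For stability we use Hoppe's observation [14]. Since $\operatorname{Pic}Q=\mathbb Z$, a subsheaf of rank $r$ with $c_1\geq0$ gives a nonzero section of $\wedge^rV$. A stable equivariant bundle descends to a stable bundle.

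### 3.2 The Rank Four Monad

Braun's bundle is the kernel of a map $5\mathcal O(1)\oplus5\mathcal O(2)\to5\mathcal O(3)$. We require this map to annihilate the Euler vector field and divide by that field:
$$\mathcal O\longrightarrow5\mathcal O(1)\oplus5\mathcal O(2)\longrightarrow5\mathcal O(3). \tag{2}$$
Thus $\bar B=T\oplus5\mathcal O(2)$, where $T$ is the tangent bundle of $\mathbb P^4$, and $V$ has rank four.

Set $\sigma(y_j)=y_{j+1}$ and $\tau(y_j)=\zeta^{2j}y_j$. Then $\sigma$ and $\tau$ commute on $R_{k,l}$ whenever $k+2l\equiv0\pmod5$. We map the generators of $5\mathcal O(2)$ to $m_i=z_iy_i$. We map $\partial/\partial z_i$ to $s_i=\sigma^is_0$, where
$$\begin{aligned}s_0={}&(z_0z_3-z_4^2)y_1+(z_0z_1-z_3^2)y_2+(z_0z_4-z_2^2)y_3+(z_0z_2-z_1^2)y_4\\&+a\,z_1(z_4y_0-z_2y_1)+b\,z_2(z_3y_0-z_4y_2)\end{aligned} \tag{3}$$
and $a,b\in\mathbb C$. The polynomial $s_i$ has weight $-i$, and $\sum z_is_i=0$. So (2) is a $G$-equivariant complex. On each five-dimensional representation involved, $\sigma$ and $\tau$ have determinant one. Hence $\det V$ is equivariantly trivial.

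### 3.3 Degenerate Points

We first find the common zeros of the $m_i$ and $s_i$ in $\mathbb P^4\times\mathbb P^4$ at $a=b=0$.

Doubling all indices permutes the $m_i$ and, modulo these, the $s_i$, while exchanging $a$ and $b$. Together with $\sigma$, it acts transitively on the subsets of $\mathbb Z_5$ of each size. So we need only one support of $z$ of each size. The $m_i$ force $y_i=0$ on that support, which excludes size five.

* Support $\{1,2,3,4\}$. The equations are $z_1z_3=z_2^2$, $z_1z_2=z_4^2$, $z_3z_4=z_1^2$ and $z_2z_4=z_3^2$. With $z_1=1$ they give $z_3=z_2^2$, $z_4=z_2^{-2}$ and $z_2^5=1$.
* Support $\{0,2,3\}$. Here $s_1=-z_3^2y_4$ and $s_4=-z_2^2y_1$, so $y=0$.
* Support $\{2,3\}$. The equations are $z_2^2y_0+z_3^2y_4=0$, $z_3^2y_0+z_2^2y_1=0$ and $z_2y_4=z_3y_1$. They determine $y$ up to scale and require $z_2^5=z_3^5$.
* Support $\{0\}$. Here $(s_1,s_2,s_3,s_4)=-(y_2,y_4,y_1,y_3)$, so $y=0$. This holds for all $a,b$.

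The zero set $Z$ therefore consists of the free $G$-orbits of three points:

| | $z$ | $y$ | value of $s_0$ |
|---|---|---|---|
| $x_1$ | $(0,1,1,1,1)$ | $(1,0,0,0,0)$ | $a+b$ |
| $x_2$ | $(0,1,0,0,1)$ | $(1,0,-1,-1,0)$ | $a$ |
| $x_3$ | $(0,0,1,1,0)$ | $(1,-1,0,0,-1)$ | $b$ |

At these points all equations other than $s_0$ hold for every $a,b$. One of $s_1,\dots,s_4$ is locally redundant, and the remaining eight equations have independent differentials. To see this, note that the $m_i$ transversally cut out a three-dimensional torus. On it the other three equations are binomials with finitely many solutions, so these solutions are reduced.

Now put
$$(a,b)=\epsilon\,(t,1-t),\qquad t\neq0,1. \tag{4}$$
For small $\epsilon\neq0$, every zero would have to lie near $Z$, and the table shows that there is none. So $V$ is a vector bundle on all of $\mathbb P^4$.

We also need $F(x_i)\ne0$. For $x_1$ this is our hypothesis. For $x_2$ and $x_3$ the value is twice the coefficient of $z_0^5$, which is nonzero because $e_0\notin Q$.

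### 3.4 Representation Theory

For a monomial $P$ of weight $w$ and a fifth root of unity $\omega$, put $[P]=\sum_n\omega^n\sigma^nP$. In the bidegrees where $G$ acts, this transforms in a character that we call $(w,\omega)$. The following fact will control the Yukawa couplings.

> **(E)** For every character $\chi\neq1$, evaluation at $x_1,x_2,x_3$ maps $R_{3,1}(\chi)$ onto $\mathbb C^3$.

Doubling the indices permutes the $x_i$ and the nonzero weights, so it suffices to treat $w=1$ and $w=0$. The values are:

| $w=1$ | values | $w=0$ | values |
|---|---|---|---|
| $[z_1z_2z_3y_0]$ | $(1,0,0)$ | $[z_1^2z_3y_0]$ | $(1,-\omega^3,0)$ |
| $[z_1^2z_4y_0]$ | $(1,1,0)$ | $[z_2z_4^2y_0]$ | $(1,-\omega^2,0)$ |
| $[z_3z_4^2y_0]$ | $(1,0,-\omega^4)$ | $[z_1z_2^2y_0]$ | $(1,0,-\omega)$ |

The left triple is always independent, and the right triple is independent for $\omega\ne1$. This proves (E).

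### 3.5 The Rank Five Monad

On $X_5$ we use the cohomology $U$ of
$$\mathcal O(-1)\longrightarrow4\mathcal O\oplus5\mathcal O(1)\longrightarrow3\mathcal O(2). \tag{5}$$
Now $C$ has generators $y_1,y_2,y_3$ of weights $1,2,3$. The generators of $5\mathcal O(1)$ map to
$$l_0=z_4y_1-z_3y_2,\quad l_1=z_0y_1-z_3y_3,\quad l_3=z_2y_1-z_1y_2,\quad \tilde l_3=z_0y_3,\quad l_4=z_3y_1-z_2y_2,$$
where the subscript is the weight. The generators of $4\mathcal O$ map to
$$\begin{aligned}q_1&=z_0^2y_2+(z_2^2+z_1z_3)y_3,& q_2&=(z_1z_4-z_0^2)y_1+(z_4^2-z_1z_2)y_3,\\ q_3&=z_4^2y_2-z_1^2y_3,& q_4&=-z_1z_2y_1-z_3z_4y_2-z_2z_4y_3,\end{aligned}$$
of weights $2,1,0,4$. These satisfy
$$z_1q_1+z_2q_2+z_3q_3+z_4q_4+z_0^2\,l_3=0 .$$
The nowhere vanishing coefficients $(z_1,\dots,z_4,z_0^2)$ define the first map in (5). Each generator of $B$ gets the weight of its image, and the generator of $A$ gets weight 3. Then (5) is $\tau$-equivariant.

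Write $M'$ for the quotient ring of this monad. Appendix B shows that
$$M'_{4,2}\text{ vanishes in weights }0\text{ and }4. \tag{6}$$
Suppose the polynomials had a common zero with $z_iz_jy_k\ne0$ and $i\neq j$. One of the five monomials $z_i^nz_j^{4-n}y_k^2$ has weight zero, contradicting (6). So $f$ can degenerate only at coordinate points, and $U$ is a rank five vector bundle on $Q$.

Its determinant is $\mathcal O_Q$ with a generator of weight
$$(2+1+0+4)+(0+1+3+3+4)-3-(1+2+3)\equiv-1 .$$
Hence the quotient bundle $W$ on $X_5$ has a *nontrivial* flat determinant $N$. The cohomology of $W\otimes N^w$ is the weight $w$ part of the cohomology of $U$, and likewise for exterior powers.

### 3.6 Heterotic Anomaly Cancellation

Let $H$ be the hyperplane class, so that $c_2(Q)=10H^2$. The monads give
$$c_2(V)=10H^2,\quad\operatorname{Ind}V=-75,\qquad c_2(U)=4H^2,\quad\operatorname{Ind}U=\operatorname{Ind}\wedge^2U=-15 .$$
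Model I needs no hidden bundle.

For Model II, take the kernel of $(z_1^3,\dots,z_4^3):4\mathcal O(1)\to\mathcal O(4)$. This is an equivariant rank three bundle on $Q$ with $c_1=0$ and $c_2=6H^2$. Neither it nor its dual has a section, so it is stable. Since 3 is invertible modulo 5, twisting by a character makes its determinant equivariantly trivial.

In both models the anomaly therefore cancels on $Q$. Flat bundles on the quotient pull back trivially. By Section 2, pull-back is injective on $H^4(\,\cdot\,,\mathbb Z)$. So the anomaly cancels integrally on the quotient, Wilson lines included.

## 4 Particle Spectrum of Model I

### 4.1 Machinery

By Bott's formula, the only higher cohomology of the terms in (1) for $k=1,2$ on $Q$ is
$$H^2(Q,T)=\mathbb C,\qquad H^1(Q,\wedge^2T)=\mathbb C .$$
Both come from $H^{p,p}(\mathbb P^4)$ and are $G$-invariant. All sections of these terms lift to $\mathbb P^4$. It follows that
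$$H^3(Q,V)=H^3(Q,\wedge^2V)=0,\qquad H^2(Q,V)=\mathbb C\ \text{ (trivial character)}, \tag{7}$$
and, for $\chi\neq1$,
$$H^1(Q,V)_\chi=M_{3,1}(\chi),\qquad H^2(Q,\wedge^2V)_\chi=M_{6,2}(\chi)\big/F\,M_{1,2}(\chi). \tag{8}$$

The space $M_{1,2}$ has a basis of the 50 monomials $z_iy_jy_k$ with $i\ne j,k$. So it contains each character twice.

Now apply (1) on $\mathbb P^4$. For $\chi\ne1$ it identifies $H^2(\mathbb P^4,\wedge^2V)_\chi$ with $M_{6,2}(\chi)$, and $H^2(\mathbb P^4,\wedge^2V(-5))_\chi$ with $M_{1,2}(\chi)$. Since $\wedge^2V$ is self-dual, Serre duality on $\mathbb P^4$ gives
$$\dim M_{6,2}(\chi)=\dim M_{1,2}(\chi^{-1})=2. \tag{9}$$
Each nontrivial character of the Higgs sector is thus governed by a $2\times2$ matrix.

### 4.2 Slope Stability

By (7) and Serre duality, $\wedge^2V$ and $\wedge^3V=V^\vee$ have no sections.

A section of $V$ gives linear forms $r_i$ with $\sum r_is_i\in(m_0,\dots,m_4)$. Evaluate at $z=e_k$ and use the last case of Section 3.3. This gives $r_i(e_k)=0$ for $i\ne k$, so $r_i=\gamma_iz_i$. The coefficient of $y_0$, modulo $z_0$, is then
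$$(\gamma_1-\gamma_3)z_1^2z_3+(\gamma_2-\gamma_1)z_1z_2^2+(\gamma_4-\gamma_2)z_2z_4^2+(\gamma_3-\gamma_4)z_3^2z_4=0 .$$
Together with its cyclic shifts, this makes all $\gamma_i$ equal. So $\sum r_i\,\partial/\partial z_i$ is a multiple of the Euler field and vanishes in $T$. The map $5\mathcal O(2)\to C$ is injective on sections, so $H^0(Q,V)=0$. Hence $V$ is stable.

### 4.3 Doublet-Triplet Splitting

Appendix A constructs a linear functional $\rho$ on $M_{7,4}$ with the following property. For invariant $P\in R_{7,4}$, the function $\epsilon\rho(P)$ is holomorphic in $(\epsilon,t)$ across $\epsilon=0$, and
$$\epsilon\rho(P)\big|_{\epsilon=0}=\sum_{i=1}^3\frac{c_i}{\kappa_i}P(x_i),\qquad(\kappa_1,\kappa_2,\kappa_3)=(1,t,1-t), \tag{10}$$
where the $c_i$ are nonzero constants.

Take $\chi=(4,\omega)$. A basis of $M_{1,2}(\chi)$ is
$$h_1=[z_0y_1^2],\qquad h_2=[z_0y_3y_4].$$
Negating all indices turns it into a basis $h'_1,h'_2$ of $M_{1,2}(\chi^{-1})$. Negation fixes the $x_i$, so both bases take the same values $v_i$ at $x_i$:
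$$v_1=(\omega^4,0),\qquad v_2=(\omega+\omega^4,\ \omega^4),\qquad v_3=(\omega^3,-\omega^2).$$
Their pairwise determinants are all nonzero:
$$\Delta_{12}=\omega^3,\qquad\Delta_{13}=-\omega,\qquad\Delta_{23}=-\omega(1+\omega+\omega^2).$$

Write $\chi$ as a product of two nontrivial characters and apply (E) to each. This shows that the three evaluations are independent on $R_{6,2}(\chi)$. By (10), the two functionals $\rho(h_j'\,\cdot\,)$ are then independent for small $\epsilon$. By (9), they form a basis of the dual of $M_{6,2}(\chi)$. So (8) becomes
$$H^2(Q,\wedge^2V)_\chi^\vee=\ker\mu_\omega,\qquad(\mu_\omega)_{jk}=\epsilon\rho(Fh_jh'_k). \tag{11}$$
For $\chi^{-1}$ the same holds with the transposed matrix.

At $\epsilon=0$ we have $\mu_\omega=\sum_iu_i\,v_i\otimes v_i$, with $u_i=c_iF(x_i)/\kappa_i\neq0$. This matrix is nonzero because the $v_i$ are pairwise independent. Its determinant is
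$$\sum_{i<j}u_iu_j\Delta_{ij}^2=u_1u_2u_3\,\omega^2\,\ell_\omega(t),$$
where, with the nonzero constants $p_i=1/(c_iF(x_i))$,
$$\ell_\omega(t)=p_1(1+\omega+\omega^2)^2+p_2\,t+p_3\,\omega^4(1-t). \tag{12}$$

The function $\ell_\omega$ has a simple zero outside $\{0,1\}$ unless one of the following holds:
$$p_2=p_3\omega^4,\qquad p_1(1+\omega+\omega^2)^2=-p_3\omega^4,\qquad p_1(1+\omega+\omega^2)^2=-p_2 .$$
Since $(1+\omega+\omega^2)^2$ is a positive multiple of $\omega^2$, each of these holds for at most one of the five values of $\omega$. So there is an $\omega_H$ for which $\ell_{\omega_H}$ has a simple zero $t_0\ne0,1$.

Next regard $\ell_\omega(t_0)$ as a polynomial in $\omega$. It has degree at most four and linear coefficient $2p_1\ne0$, so it cannot vanish at all five roots of unity. Choose $\omega_T$ with $\ell_{\omega_T}(t_0)\neq0$. Necessarily $\omega_T\ne\omega_H$.

The implicit function theorem now gives a curve $t(\epsilon)$ through $t_0$ on which $\det\mu_{\omega_H}=0$. **Model I is the bundle at any sufficiently small $\epsilon\ne0$ on this curve.** There $\mu_{\omega_H}$ has rank one and $\mu_{\omega_T}$ has rank two.

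Put $\chi_H=(4,\omega_H)$ and $\chi_T=(4,\omega_T)$. These generate the character group of $G$. Since $\wedge^2V$ has index zero and no $H^0$ or $H^3$, we obtain
$$h^1(Q,\wedge^2V)_{\chi_H^{\pm1}}=1,\qquad h^1(Q,\wedge^2V)_{\chi_T^{\pm1}}=0. \tag{13}$$

### 4.4 Light Matter

Under $Spin(10)\times SU(4)$,
$$\mathbf{248}=(\mathbf{45},\mathbf1)+(\mathbf1,\mathbf{15})+(\mathbf{16},\mathbf4)+(\overline{\mathbf{16}},\overline{\mathbf4})+(\mathbf{10},\mathbf6).$$
Choose Wilson lines acting on the $\mathbf{10}$ by $(\chi_T,\chi_T,\chi_T,\chi_H,\chi_H)$ and their inverses. Since $G$ has odd order, they lift uniquely to $Spin(10)$.

The characters $\chi_T^2$, $\chi_H^2$ and $\chi_T\chi_H^{\pm1}$ are nontrivial. Hence the unbroken group is $SU(3)\times SU(2)\times U(1)_Y\times U(1)_{B-L}$.

The components of the $\mathbf{16}$ carry the characters $\chi_T^{m/2}\chi_H^n$, with $m\in\{\pm1,\pm3\}$ and $n\in\{0,\pm1\}$. None of these is trivial. The only anti-generation, in (7), has trivial character and is therefore projected out. The index then gives three copies of each component of the $\mathbf{16}$.

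By (13), the $\mathbf{10}$ contributes one $H_u$, one $H_d$ and no colour triplets. The $\mathbf{45}$ contributes no matter, because $H^1(Q,\mathcal O)=0$.

### 4.5 Yukawa Couplings

By Serre duality, a Higgs mode is a functional $\lambda$ on $H^2(Q,\wedge^2V)_{\chi_H^{\pm1}}$. Its coupling to matter fields $\phi,\psi\in M_{3,1}$ is $\lambda(\phi\psi)$, up to a nonzero constant.

By (10) and (11), as $\epsilon\to0$ along the curve, a suitable normalization of $\lambda$ tends to
$$P\longmapsto\sum_{i=1}^3\frac{c_i}{\kappa_i}(v_i\cdot k)\,P(x_i).$$
Here $k\ne0$ satisfies $\sum_i u_i(v_i\cdot k)v_i=0$. The numbers $v_i\cdot k$ cannot all vanish. Since the $v_i$ are pairwise independent, this relation shows that none of them vanishes.

All matter characters are nontrivial. So (E) provides, in each of them, three polynomials whose values at $x_1,x_2,x_3$ form the identity matrix. In these bases, each Yukawa matrix tends to the diagonal matrix with nonzero entries $c_i(v_i\cdot k)/\kappa_i$. For small $\epsilon$, all four Yukawa matrices therefore have rank three.

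To summarize, Model I has three families and one Higgs pair, and the cubic superpotential gives a mass to every quark and lepton once the Higgs fields condense. Gauged $B-L$ forbids the renormalizable $R$-parity violating operators.

## 5 Particle Spectrum of Model II

### 5.1 Breaking $SU(5)$

The usual obstruction assumes an $SU(5)$ bundle and a separate Wilson line. If $\operatorname{diag}(\alpha,\alpha,\alpha,\beta,\beta)\in SU(5)$ has order five, then $\alpha=\beta$, and nothing is broken.

However, the structure group $SU(5)$ and the hypercharge circle together generate a $U(5)\subset E_8$. It is the image of $(g,\theta)\mapsto\theta g$, and the determinant is $\theta^5$. So any rank five bundle $W$ with determinant $N$ defines an $E_8$ bundle. Its charged components are the following and their conjugates:

| $(\mathbf3,\mathbf2)_1$ | $(\bar{\mathbf3},\mathbf1)_{-4}$ | $(\mathbf1,\mathbf1)_6$ | $(\bar{\mathbf3},\mathbf1)_2$ | $(\mathbf1,\mathbf2)_{-3}$ | $(\mathbf3,\mathbf2)_{-5}$ |
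|---|---|---|---|---|---|
| $W$ | $W\otimes N^{-1}$ | $W\otimes N$ | $\wedge^2W$ | $\wedge^2W\otimes N^{-1}$ | $N^{-1}$ |

Unitary structure groups were used in heterotic models in [12]. That only the fifth power of the hypercharge bundle has to exist is familiar from F-theory [13].

Here $N$ is flat and nontrivial, so $N^{\pm1}$ has neither $H^0$ nor $H^1$. The last column therefore contributes no gauge bosons and no matter. Hypercharge has no internal field strength and gets no Green-Schwarz mass. In effect, we have a hypercharge Wilson line of order 25 whose fifth power is absorbed by the centre of the structure group.

### 5.2 Machinery

Write $\bar B=E\oplus4\mathcal O(1)$, where $E$ is the cokernel of $(z_1,\dots,z_4,z_0^2)$. The four line bundles have weights $0,1,3,4$.

For $k\ge0$, the groups $H^1(Q,E(k))$ and $H^3(Q,E(k))$ vanish. The group $H^2(Q,E(k))$ is dual to the degree $1-k$ part of
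$$\mathbb C[z]/(z_1,\dots,z_4,z_0^2)=\langle1,z_0\rangle .$$
So it is one-dimensional of weight 3 for $k=0,1$, and zero for $k=2$.

The higher cohomology of $\wedge^2E$ is dual to the degree two Koszul homology of the same regular sequence, which vanishes. Now (1) gives $H^3(U)=H^3(\wedge^2U)=0$, together with
$$H^2(U)=\mathbb C\ \text{ of weight }3, \tag{14}$$
$$0\to M'_{4,2}\to H^2(\wedge^2U)\to H^2\big(E\otimes4\mathcal O(1)\big)\to0. \tag{15}$$
The last term in (15) has weights $3+\{0,1,3,4\}=\{3,4,1,2\}$.

### 5.3 Slope Stability

By Serre duality, $\wedge^3U$ and $\wedge^4U$ have no sections. For ranks one and two we use four points at which all the $l$'s vanish:

| $z$ | $y$ | $(q_1,q_2,q_3,q_4)$ |
|---|---|---|
| $(1,0,0,0,0)$ | $(0,1,0)$ | $(1,0,0,0)$ |
| $(0,1,0,0,0)$ | $(0,0,1)$ | $(0,0,-1,0)$ |
| $(0,1,1,0,0)$ | $(0,0,1)$ | $(1,-1,-1,0)$ |
| $(0,1,1,1,1)$ | $(1,1,0)$ | $(0,1,1,-2)$ |

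The vectors in the last column form a basis of $\mathbb C^4$. The identities below have degree less than five in $z$, so they hold on $\mathbb P^4$ and can be evaluated at these points.

*Rank one.* A section of $U$ is a relation among the $q$'s with constant coefficients and the $l$'s with linear coefficients. By the table, the constants vanish. The $y_3$ component makes the coefficient of $l_1$ a multiple of $z_0$. The $y_1$ component then kills it, and with it the coefficient of $\tilde l_3$. What remains is a linear vector annihilated by
$$\begin{pmatrix}z_2&z_3&z_4\\ z_1&z_2&z_3\end{pmatrix}.$$
The kernel of this matrix is generated by its quadratic minors, so the vector is zero. Thus $H^0(U)=0$.

*Rank two.* Let $E_0$ be the cokernel of $(z_1,\dots,z_4):\mathcal O(-1)\to4\mathcal O$. The kernel of the natural map $U\to E_0$ is $K=\ker(5\mathcal O(1)\to C)$.

The maximal minors of the $l$'s include the products of $z_0$ or $z_3$ with $z_2z_4-z_3^2$ or $z_1z_3-z_2^2$. These four products vanish on a plane and a quartic surface. By Lefschetz, $Q$ contains no surface of degree below five. So $5\mathcal O(1)\to C$ is onto in codimension one on $Q$, and $K$ has rank two with $c_1(K)=-H$.

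Any section of $\wedge^2U$ lifts to $\wedge^2B$, because $H^1(A\otimes\bar B)=0$. Let $\eta_{ij}$ be its constant component in $\wedge^2(4\mathcal O)$. Its contraction with $f$ lies in $A\otimes C$. So for some $\varphi$ of bidegree $(1,1)$,
$$\textstyle\sum_j\eta_{ij}q_j\equiv z_i\varphi\quad\text{modulo the }l\text{'s},\qquad i=1,\dots,4 .$$
The first point of the table gives $\eta_{i1}=0$, hence $\eta_{1j}=0$. The equation for $i=1$ then makes $\varphi$ vanish at the other three points. So $\eta$ annihilates a basis, and $\eta=0$. Therefore every section of $\wedge^2U$ maps to zero in $\wedge^2E_0$.

Suppose $\mathcal F\subset U$ has rank two and $c_1(\mathcal F)\geq0$. By the previous paragraph, its image in $E_0$ has rank at most one.

* If the image is zero, then $\mathcal F\subset K$ and $c_1(\mathcal F)\le-H$.
* Otherwise $\mathcal F\cap K$ has rank one, and $c_1(\mathcal F\cap K)\le-H$ because $H^0(U)=0$. The image has $c_1\le0$ because $H^0(E_0(-1))=0$.

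Both cases contradict $c_1(\mathcal F)\ge0$, so $U$ is stable.

It also follows that $H^0(\wedge^2U)=0$. A nonzero map $U^\vee\to U$ would be an isomorphism, and a skew map of odd rank cannot be one.

### 5.4 Light Matter

The first three columns of the table in Section 5.1 correspond to weights $0,4,1$ in the cohomology of $U$. The next two correspond to weights $0,4$ for $\wedge^2U$. Each has index $-3$. Equations (6), (14) and (15) give:

| bundle | $W$ | $W\otimes N^{-1}$ | $W\otimes N$ | $\wedge^2W$ | $\wedge^2W\otimes N^{-1}$ |
|---|---|---|---|---|---|
| $h^1$ | 3 | 3 | 3 | 3 | 4 |
| $h^2$ | 0 | 0 | 0 | 0 | 1 |

None of these bundles or their duals has a section. So the visible gauge group is $SU(3)\times SU(2)\times U(1)_Y$, and the charged matter is three families and one Higgs pair.

The up-type coupling factors through the weight 4 part of $M'_{4,2}$. By (6) it vanishes at tree level, so the up-type masses would have to arise non-perturbatively.

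## A The Global Residue

On $Y=\mathbb P^4\times\mathbb P^4$, the data $f=(\sum s_i\,dz_i,\ m_0,\dots,m_4)$ form a section of the rank nine bundle
$$\mathcal E=\big(\Omega(3)\boxtimes\mathcal O(1)\big)\oplus5\,\mathcal O(1,1),\qquad K_Y\otimes\det\mathcal E=\mathcal O(7,4).$$
Choose a Hermitian metric on $\mathcal E$. Away from the zeros of $f$, put $\xi=\langle\,\cdot\,,f\rangle/|f|^2$, so that $\xi(f)=1$. If $f$ has no zeros, define
$$\rho(P)=\int_Y\big\langle P,\ \xi\wedge(\bar\partial\xi)^8\big\rangle,\qquad P\in R_{7,4}.$$

An element of $I_{7,4}$ has the form $f\wedge P'$ with $P'\in H^0(K_Y\otimes\wedge^8\mathcal E)$. For it the integrand is $\pm\bar\partial\langle P',\xi\wedge(\bar\partial\xi)^7\rangle$, whose integral vanishes. So $\rho$ descends to $M_{7,4}$.

Now let $f$ depend holomorphically on a parameter $\epsilon$ in a disc $D$. Form the same expression on the ninefold $Y\times D$, with $P$ replaced by $\epsilon^nP\,d\epsilon$ for $n\geq 0$. Away from the zeros of $f$ this is a closed form, the Bochner-Martinelli representative of the Grothendieck residue [16, Ch. 5].

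Suppose the zeros are simple and interior. Up to a universal normalization, Stokes' theorem gives
$$\oint_{\partial D}\epsilon^n\rho(P)\,d\epsilon=\sum_{f(x,\epsilon)=0}\frac{\epsilon^nP(x)}{J(x,\epsilon)}, \tag{16}$$
where $J$ is the Jacobian of the nine equations in the nine variables. Applied to discs without zeros, this shows by Morera's theorem that $\rho(P)$ is holomorphic in $a$ and $b$.

For the family (4), the zeros are $Z\times\{0\}$. By Section 3.3, the Jacobian at $x_i$ is $\kappa_i$ times a nonzero $8\times8$ minor that does not depend on $t$. Equation (16) then shows that $\rho(P)$ has at most a simple pole at $\epsilon=0$, with residue $\sum_{x\in Z}P(x)/J(x,0)$.

The isomorphism $K_Y\otimes\det\mathcal E\cong\mathcal O(7,4)$ is equivariant, because $\sigma$ and $\tau$ have determinant one on all the representations involved. So for invariant $P$, the 25 points of each orbit contribute equally. This is (10). Cauchy's formula in $\epsilon$ gives joint holomorphy of $\epsilon\rho(P)$ in $(\epsilon,t)$.

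## B The Polynomial Computation

We prove (6). The linear relations read
$$z_{k+1}y_1=z_ky_2\ \ (k=1,2,3),\qquad z_0y_1=z_3y_3,\qquad z_0y_3=0 .$$
They have three consequences:

* The product of $y_2$ with a monomial in $z_1,\dots,z_4$ depends only on the degree of the monomial and the sum of its indices.
* $z_0z_ky_2=z_3z_{k+1}y_3$ for $k=1,2,3$.
* $z_3y_3^2=0$.

For $4\le n\le16$, let $\alpha_n$ be $y_2^2$ times a quartic monomial in $z_1,\dots,z_4$ with index sum $n$. Define $\beta_n$ in the same way with $y_2y_3$.

The relations eliminate $y_1$ from every monomial except $z_1^4y_1y_j$, which has weight $j\in\{1,2,3\}$. So the two weight spaces are spanned by:

* weight 0: $\ \alpha_6,\ \alpha_{11},\ \alpha_{16},\ \beta_5,\ \beta_{10},\ \beta_{15}$, and $y_3^2\cdot\{z_1^4,\ z_1z_2^2z_4,\ z_2z_4^3\}$;
* weight 4: $\ \alpha_5,\ \alpha_{10},\ \alpha_{15},\ \beta_4,\ \beta_9,\ \beta_{14},\ z_0^4y_2^2$, and $y_3^2\cdot\{z_2^4,\ z_1^2z_2z_4,\ z_1z_4^3\}$.

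Put $\pi_1=z_1^2y_1$. For $2\le n\le8$, let $\pi_n$ be $y_2$ times a quadratic monomial in $z_1,\dots,z_4$ with index sum $n$. The products $q_i\pi_n$ give
$$\begin{aligned}
q_1:&\quad2\beta_{n+4}=0,&&1\le n\le7,\\
q_2:&\quad\alpha_{n+4}+\beta_{n+8}-\beta_{n+3}=0,&&1\le n\le8,\\
q_3:&\quad\alpha_{n+8}-\beta_{n+2}=0,&&2\le n\le8,\\
q_4:&\quad\alpha_{n+2}+\alpha_{n+7}+\beta_{n+6}=0,&&2\le n\le8 .
\end{aligned}$$
In particular, $\beta_5=\beta_9=\beta_{10}=0$.

*Weight 0.* The products $q_2\pi_2$, $q_3\pi_3$, $q_3\pi_8$ and $q_2\pi_7$ kill $\alpha_6$, $\alpha_{11}$, $\alpha_{16}$ and $\beta_{15}$ in turn. Then $q_3z_1^2y_3$, $q_1z_1z_4y_3$ and $q_4z_4^2y_3$ kill the three multiples of $y_3^2$.

*Weight 4.* The products $q_2\pi_1$ and $q_3\pi_2$ give $\alpha_5=\beta_4=\alpha_{10}$, while $q_4\pi_3$ gives $\alpha_5+\alpha_{10}=0$. So all three vanish. Next, $q_3\pi_7$, $q_2\pi_6$ and $q_1z_0^2y_2$ kill $\alpha_{15}$, $\beta_{14}$ and $z_0^4y_2^2$. Finally, $q_1z_2^2y_3$, $q_3z_2z_4y_3$ and $q_2z_1z_4y_3$ kill the three multiples of $y_3^2$ in turn. This proves (6).
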